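\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator*{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cond}[1]{{\rm(${\rm g}_{#1}$)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of interior continuity, boundary continuity and Harnack's
inequality for double-phase elliptic equations with non-logarithmic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadzhy, Skrypnik and Voitovych established interior continuity, a Wiener-type
test and Harnack's inequality for bounded solutions of equations with
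generalized Orlicz growth, modelled on
$$
{\rm div}\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)=0,
\qquad |a(x)-a(y)|\le A|x-y|^{q-p}\mu(|x-y|),
$$
with $a\ge0$ and $\mu$ unbounded. We give a short, self-contained proof of all
three theorems. It compares a super-solution with cones in a single ball and
relies on the Sobolev and Poincar\'e inequalities in $W^{1,1}$. It needs no
De\,Giorgi or Moser iteration, no covering or John--Nirenberg lemma, and no
auxiliary Dirichlet problem. As a by-product, monotonicity of the operator is
dropped and the Harnack constant is improved.
\end{abstract}

\section{Introduction and main results}\label{Sec1}

Our subject is the equation
\begin{equation}\label{eq}
{\rm div}\,\A(x,\nabla u)=0
\end{equation}
in a bounded domain $\Omega\subset\mathbb{R}^{n}$, $n\ge2$, under the hypotheses
introduced by Hadzhy, Skrypnik and Voitovych \cite{HSV}. Thus $\A$ is a
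Carath\'eodory field and, for some $K_1,K_2>0$,
\begin{equation}\label{structure}
\A(x,\xi)\,\xi\ge K_1\,g(x,|\xi|)\,|\xi|,\qquad |\A(x,\xi)|\le K_2\,g(x,|\xi|).
\end{equation}
A point $x_0\in\overline\Omega$ and a radius $R>0$ are fixed, and $B_r:=B_r(x_0)$.
For $x_0\in\Omega$ we require $B_R\subset\Omega$. For $x_0\in\partial\Omega$ the
function $g$ is given on $\Omega\cup B_R$, as in \cite{HSV}, and we put
$\A(x,\xi):=K_1g(x,|\xi|)\xi/|\xi|$ outside $\Omega$. The function $g$ is
measurable in $x$, satisfies $g(x,0)=0$ and $c_0^{-1}\le g(x,1)\le c_0$, and has
the following two properties, which are in force throughout.
\begin{itemize}
\item[\cond1] For some $1<p<q$, all $x$ and all $t\ge s>0$,
$$
(t/s)^{p-1}\le g(x,t)/g(x,s)\le (t/s)^{q-1}.
$$
\item[\cond2] For some $c>0$ and some non-decreasing $\lambda:(0,R)\to(0,1]$,
$$
g(x,t/r)\le c\,g(y,t/r)\quad\text{if } 0<r<R,\ \ x,y\in B_r,\ \ r\le t\le\lambda(r).
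$$
\end{itemize}

\begin{remark}
Our \cond2 is the case $K=1$ of the condition so named in \cite{HSV}, without the
further restrictions placed there on $\lambda$. The basic example is
$g(x,t)=t^{p-1}+a(x)t^{q-1}$, where $a\ge0$ is bounded,
$|a(x)-a(y)|\le Ar^{q-p}\mu(r)$ in $B_r$, and $\mu\ge1$ is non-increasing. Here one
can take $\lambda=\mu^{-1/(q-p)}$.
\end{remark}

Put $G(x,t):=t\,g(x,t)$. For an open set $D$, let $W(D)$ consist of those
$u\in W^{1,1}(D)$ for which $G(x,|\nabla u|)\in L^1(D)$, and let
$W_0(D):=W(D)\cap W_0^{1,1}(D)$. Suprema, infima, oscillations and limits of Sobolev
functions are always essential ones.

\begin{definition}
A \emph{super-solution} in $D$ is a function $u\in W(D)\cap L^\infty(D)$ such that
$\int_D\A(x,\nabla u)\nabla\varphi\,dx\ge0$ whenever $0\le\varphi\in W_0(D)$.
\emph{Sub-solutions} satisfy the opposite inequality, and \emph{solutions} satisfy
both. In particular, all of them are bounded.
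\end{definition}

By the \emph{data} we mean $n,p,q,K_1,K_2,c_0,c$ and, when a solution $u$ in $\Omega$
is under discussion, $M:=\sup_\Omega|u|$. We begin with interior continuity.

\begin{theorem}\label{th1}
Let $x_0\in\Omega$ and let $u$ be a solution of \eqref{eq} in $\Omega$. There is
$C_1>0$, depending only on the data, such that
\begin{equation}\label{oscest}
\osc_{B_r}u\le\Big(\osc_{B_\rho}u+4\rho\Big)
\exp\bigg(-C_1\int_{2r}^{\rho}\lambda(t)\,\frac{dt}{t}\bigg),\qquad 0<2r<\rho<R.
\end{equation}
In particular, $u$ is continuous at $x_0$ if $\int_0\lambda(t)\,dt/t=+\infty$.
\end{theorem}

For $E\subset B_\rho$ and $\ell>0$, the capacity used in \cite{HSV} is
$$
C(E,B_\rho;\ell):=\inf\bigg\{\int_{B_\rho}g(x,\ell|\nabla\varphi|)\,|\nabla\varphi|\,dx:\
\varphi\in W_0(B_\rho),\ \varphi\ge1\text{ on }E\bigg\}.
$$
An inequality on $E$ is meant in the sense of $W^{1,1}$: the function is a
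$W^{1,1}$-limit of Lipschitz functions that satisfy the inequality on $E$. Reading it
almost everywhere instead can only decrease the capacity, so the next theorem
covers that reading too. We denote by $g_{x_0}^{-1}$ the inverse of $g(x_0,\cdot)$.

\begin{theorem}\label{th2}
Let $x_0\in\partial\Omega$ and suppose that
\begin{equation}\label{wiener}
\int_0 g_{x_0}^{-1}\bigg(\frac{C(B_r\setminus\Omega,B_{8r};\lambda(r))}{r^{n-1}}\bigg)dr=+\infty.
\end{equation}
Then $x_0$ is a regular boundary point. That is, if
$f\in C(\overline\Omega)\cap W(\Omega)$ and $u$ is a solution of \eqref{eq} with
$u-f\in W_0(\Omega)$, then $u(x)\to f(x_0)$ as $\Omega\ni x\to x_0$.
\end{theorem}

Harnack's inequality involves one more condition from \cite{HSV}. In the example
above it holds with $\theta=\mu$.
\begin{itemize}
\item[\cond3] For some constant $C(M)$ and some non-increasing
$\theta:(0,R)\to[1,\infty)$,
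$$
g(x,t/r)\le C(M)\,\theta(r)\,g(y,t/r)\quad\text{if } 0<r<R,\ \ x,y\in B_r,\ \ r\le t\le M.
$$
\end{itemize}

\begin{theorem}\label{th3}
Let $x_0\in\Omega$, let $u\ge0$ be a solution of \eqref{eq} in $\Omega$, and assume
\cond3. There is $C_2$, depending only on the data and $C(M)$, such that
\begin{equation}\label{harnack}
\sup_{B_\rho}u\le C_2\,\frac{\theta(\rho)^{\frac{n}{p(p-1)}}}{\lambda(\rho)}
\Big(\inf_{B_\rho}u+\rho\Big),\qquad 0<\rho<R/4.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{HSV}. The oscillation bound
proved there is $2M\exp\big(-C_1\int_{2r}^\rho\lambda(t)\,dt/t\big)+C_1'\rho/\lambda(\rho)$,
with one letter standing for both constants in the statement. It follows from
\eqref{oscest} with $C_1'=4$. The boundary theorem of \cite{HSV} assumes in addition
that $\A(x,\cdot)$ is strictly monotone. The Harnack inequality of \cite{HSV} assumes
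monotonicity and the divergence of two integrals, has $u(x_0)$ on the left, and
carries the larger power $2n/(p-1)$ of $\theta$.
\end{remark}

We now recall the earlier proofs. In the logarithmic case $\lambda\equiv1$, Harnack's
inequality for double-phase functionals is due to Baroni, Colombo and Mingione
\cite{BCM}. For generalized Orlicz growth, see \cite{BHHK} for the weak Harnack
inequality and \cite{BK} for the Wiener criterion. When $\lambda(r)\to0$, the
John--Nirenberg lemma and the Krylov--Safonov covering do not apply directly. They
need estimates on balls of radius $r\ll\rho$, where a function of size $\lambda(\rho)$
produces slopes outside the range of \cond2.

In \cite{HSV}, continuity is obtained by De\,Giorgi's method. The other two theorems
rest on the comparison principle and on two-sided pointwise bounds for auxiliary
capacitary potentials, in the manner of Landis. Hadzhy, Savchenko, Skrypnik and
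Voitovych \cite{HSSV} carried this method over to non-uniformly elliptic equations.
For fields $\A(x,\xi)$ parallel to $\xi$ they obtained the measure estimate
\eqref{meas} below, and \eqref{harnack} with an unspecified power of $\theta$.
Savchenko, Skrypnik and Yevgenieva \cite{SSY1,SSY2} treated De\,Giorgi classes. The
proof in \cite{SSY2} combines De\,Giorgi's lemmas, a local clustering lemma and
repeated expansion of positivity. It gives a weak Harnack inequality with a small
unspecified exponent, which does not suffice for Theorem \ref{th2} or for an explicit
power of $\theta$. Hadzhy and Voitovych \cite{HV} adapted the arguments of Trudinger
\cite{Tr} and of Gariepy and Ziemer \cite{GZ} to a condition of type \cond3, with
constants that are exponential in a power of $\theta$.

Here the potentials, and with them \cite[Theorem 1.4]{HSV}, are bypassed. Their place
is taken by the following estimate for an arbitrary super-solution.

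\begin{theorem}\label{th4}
Let $v\ge0$ be a super-solution in $B_\rho$, where $\rho<R$. Let $0<\ell\le\lambda(\rho)$
and put $I:=\inf_{B_{\rho/2}}v+\rho$. Then, with $C_3$ depending only on the data,
\begin{align}
|\{v\ge\ell\}\cap B_{\rho/2}|&\le C_3\,\rho^n\,(I/\ell)^{p-1},\label{meas}\\
C(E,B_\rho;\ell)&\le C_3\,\rho^{n-1}g(x_0,I/\rho)\quad
\text{if } E\subset B_{\rho/8}\text{ and } v\ge\ell\text{ on }E.\label{cap}
\end{align}
\end{theorem}

The idea is to study, instead of $v$, the quotient
$w=(v+\rho)/{\rm dist}(\cdot,\partial B_\rho)$, truncated at $1+\ell/\rho$. The value
$w(x)$ is the slope of the cone over $B_\rho$ that meets the graph of $v+\rho$ above $x$.
So the truncation keeps every slope in the range where \cond2 freezes $g$. Moreover,
the energy estimate for a power of $w$ is exactly the reverse of the Poincar\'e
inequality weighted by the distance to the boundary, and its constant is proportional
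to the exponent. For a small exponent one simply absorbs. This step, which we have
not seen elsewhere, replaces expansion of positivity and the John--Nirenberg lemma.

The other ingredients have known sources. Working below the level $\lambda(\rho)$ is
the idea of \cite{HSV}. Lemma \ref{lem:cone} is the classical level-set proof of the
global maximum estimate \cite[Chap.~2]{LU}, applied after subtracting a barrier.
Truncation by barriers appears in \cite{CCV}, and Tilli \cite{Ti} replaced
De\,Giorgi's iteration by a differential inequality. Power test functions go back to
Moser \cite{Mo}; for their use with the $W^{1,1}$ Sobolev inequality and high powers
of one cut-off, see \cite{BHHK}. The passage from a weak Harnack inequality to
boundary regularity follows \cite{GZ,HV}. The choice of radius in the proof of
Theorem \ref{th3} is the device of Krylov and Safonov \cite{KS}, also used in \cite{HSV}.

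Theorem \ref{th1} is proved in Section \ref{Sec2} and Theorem \ref{th4} in Section
\ref{Sec3}. Section \ref{Sec4} derives Theorems \ref{th2} and \ref{th3}.


\section{Comparison with cones and local continuity. Proof of Theorem \ref{th1}}\label{Sec2}

The letter $\gamma$ denotes positive constants that depend only on the data, and
$\asymp$ means equality up to such factors. For $s\ge0$, $t>0$ and $0<\epsilon\le1$,
condition \cond1 gives
\begin{equation}\label{young}
g(x,s)\,t\le\epsilon\,G(x,s)+\epsilon^{1-q}G(x,t),\qquad
\max\Big\{\frac st,\Big(\frac st\Big)^p\Big\}\le1+\frac{G(x,s)}{G(x,t)}.
\end{equation}
For the first inequality, separate the cases $t\le\epsilon s$ and $t>\epsilon s$; for the
second, $s\le t$ and $s>t$. By \cond1, the bounded functions in $W(D)$ include the
Lipschitz functions and are stable under products and Lipschitz compositions. This
justifies the test functions below. Note also that if $u$ is a sub-solution, then
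${\rm const}-u$ is a super-solution for the field $-\A(x,-\xi)$, which again satisfies
\eqref{structure}.

\subsection{Auxiliary propositions}

All our energy estimates are instances of the first lemma.

\begin{lemma}\label{lem:energy}
Let $v$ be a super-solution in a ball $B$ and let $0\le\varphi\in W_0(B)$. Suppose that
$|\nabla\varphi+a\nabla v|\le aL$ for some measurable functions $a,L\ge0$, with $a$
bounded. Then
$$
\int_B a\,G(x,|\nabla v|)\,dx\le\gamma\int_B a\,G(x,L)\,dx.
$$
\end{lemma}

\begin{proof}
Since $\int\A(x,\nabla v)\nabla\varphi\,dx\ge0$, we get from \eqref{structure}
$$
K_1\int a\,G(x,|\nabla v|)\,dx\le\int\A(x,\nabla v)(\nabla\varphi+a\nabla v)\,dx
\le K_2\int a\,g(x,|\nabla v|)\,L\,dx.
$$
Apply the first inequality in \eqref{young} with a small $\epsilon$ and absorb.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $v$ be a super-solution in a ball $B$. Let $\psi$ be Lipschitz with constant $L>0$,
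and let $\psi\le v$ near $\partial B$. If $g(x,L)\le\Theta\,g(y,L)$ for all $x,y\in B$, then
$$
\sup_B(\psi-v)\le\gamma\,\Theta^{1/p}L\,|\{v<\psi\}\cap B|^{1/n}.
$$
\end{lemma}

\begin{proof}
Put $Q:=\Theta^{1/p}L$ and $T:=\sup_B(\psi-v)$; we may assume $T>0$. For $0\le t<T$ let
$\varphi_t:=(\psi-v-t)_+$ and $D_t:=\{\varphi_t>0\}$. Lemma \ref{lem:energy} with
$a=\chi_{D_t}$ and the second inequality in \eqref{young} give
$$
\int_{D_t}\Big(\frac{|\nabla v|}{L}\Big)^pdx
\le|D_t|+\frac{\gamma}{\inf_BG(\cdot,L)}\int_{D_t}G(x,L)\,dx\le\gamma\,\Theta\,|D_t|.
$$
Hence $\int|\nabla\varphi_t|\,dx\le\gamma Q|D_t|$, and by the H\"older and Sobolev inequalities
$$
Y(t):=\int_B\varphi_t\,dx\le\gamma\,Q\,|D_t|^{\frac{n+1}{n}}.
$$
The function $Y$ is Lipschitz and positive on $[0,T)$, and $Y'(t)=-|D_t|$ a.e. So
$-\big(Y^{\frac1{n+1}}\big)'\ge\gamma^{-1}Q^{-\frac{n}{n+1}}$ there. Integrating, we obtain
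$T\le\gamma\,Q^{\frac n{n+1}}Y(0)^{\frac1{n+1}}\le\gamma\,Q\,|D_0|^{1/n}$.
\end{proof}

The third lemma is a form of the improved Poincar\'e inequality \cite{BS,DD}. We
include its proof.

\begin{lemma}\label{lem:poincare}
Let $B_1$ be the unit ball centred at the origin and let $\zeta(x):=1-|x|$. If
$0\le F\in W^{1,1}(B_1)$ and $Z\subset B_1$ has positive measure, then
$$
\int_{B_1}F\,dx\le\gamma\sup_ZF+\frac{\gamma}{|Z|}\int_{B_1}\zeta\,|\nabla F|\,dx.
$$
\end{lemma}

\begin{proof}
Let $\overline F$ be the mean of $F$ over the ball $B':=\{\zeta>1/(2n+2)\}$, and let
$P:=|F-\overline F|$. Multiply the identity $1=(n+1)\zeta-{\rm div}(\zeta x)$ by $P$ and
integrate by parts:
$$
\int_{B_1}P\,dx\le\frac12\int_{B_1}P\,dx+(n+1)\int_{B'}P\,dx+\int_{B_1}\zeta|\nabla F|\,dx.
$$
Poincar\'e's inequality in $B'$ now gives $\int_{B_1}P\,dx\le\gamma\int_{B_1}\zeta|\nabla F|\,dx$.
Finally, $F\le\overline F+P$ and $\overline F\le\sup_ZF+|Z|^{-1}\int_{B_1}P\,dx$.
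\end{proof}

\subsection{The slope function}\label{Sec2.2}

Let $v,\rho,\ell,I$ be as in Theorem \ref{th4}. In this subsection and in Section
\ref{Sec3} we use $(x-x_0)/\rho$ as the variable and keep the letters $x$, $g$, $\A$.
Thus $B_\rho$ becomes the unit ball $B_1$ centred at the origin. Set
$$
U:=1+v/\rho,\qquad k:=1+\ell/\rho,\qquad U_k:=\min\{U,k\},\qquad m:=\inf_{B_{1/2}}U_k.
$$
The gradient of $U$ in the new variable equals that of $v$ in the old one. So $U\ge1$ is
a super-solution in $B_1$, and $1\le m\le\min\{k,I/\rho\}$.

We replace $g(0,\cdot)$ by the $C^1$ function $h(t):=\int_0^tg(0,s)\,ds/s$, $t>0$. By \cond1,
$$
(p-1)\,h(t)\le t\,h'(t)=g(0,t)\le(q-1)\,h(t),
$$
so $h$ satisfies \cond1 too. Condition \cond2 enters the paper only through the relation
\begin{equation}\label{freeze}
g(x,t)\asymp h(t)\qquad\text{for } x\in B_1,\ \ 1\le t\le k.
\end{equation}
Indeed, for $t\le2$ both sides are comparable to $1$. For $2<t\le k$ we have
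$1\le t/2\le\lambda(\rho)/\rho$, so \cond2 applies to the slope $t/2$.

With $\zeta=1-|x|$, define
$$
w:=\min\{U/\zeta,\,k\},\qquad H:=h(w).
$$
Then $1\le U_k\le w\le k$, and $w=k$ where $\zeta\le1/k$. In particular $w\in W(B_1)$.

\begin{lemma}\label{lem:reverse}
For $0<\sigma\le1-\frac1{2n}$ and $N\ge1$, with $\gamma$ independent of $\sigma$ and $N$,
\begin{equation}\label{reverse}
\int_{B_1}\zeta^N|\nabla H^\sigma|\,dx\le\gamma\,\sigma N^q\int_{B_1}\zeta^{N-1}H^\sigma dx.
\end{equation}
\end{lemma}

\begin{proof}
On $D:=\{w<k\}$ we have $\zeta\nabla w=\nabla U-w\nabla\zeta$, and $\nabla w=0$ a.e.\ outside
$D$. Put
$$
\varphi:=\zeta^N\big(H^{\sigma-1}-h(k)^{\sigma-1}\big),\qquad
a:=(1-\sigma)\,\zeta^{N-1}H^{\sigma-2}h'(w)\,\chi_D.
$$
The function $\varphi$ is non-negative and vanishes outside $D$, so it has compact
support. Since $wh'(w)\asymp H\asymp g(x,w)$ by \eqref{freeze}, we have
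\begin{equation}\label{asize}
a\,w\asymp\zeta^{N-1}H^{\sigma-1},\qquad a\,G(x,w)\asymp\zeta^{N-1}H^{\sigma}\qquad\text{on }D.
\end{equation}
Therefore
$$
|\nabla\varphi+a\nabla U|
=\big|aw\nabla\zeta+N\zeta^{N-1}\big(H^{\sigma-1}-h(k)^{\sigma-1}\big)\nabla\zeta\big|
\le\gamma Naw,
$$
and Lemma \ref{lem:energy} gives $\int aG(x,|\nabla U|)\,dx\le\gamma N^q\int aG(x,w)\,dx$.
On the other hand, by \eqref{young} and \eqref{asize},
$$
\zeta^N|\nabla H^\sigma|\le\gamma\sigma\,\zeta^{N-1}H^\sigma\Big(1+\frac{|\nabla U|}{w}\Big)\chi_D
\le\gamma\sigma\,a\,\big(G(x,w)+G(x,|\nabla U|)\big).
$$
Integrate and use \eqref{asize} once more.
\end{proof}

\begin{lemma}[Weak Harnack Inequality]\label{lem:weak}
There is $\varepsilon\in(0,\frac12)$, depending only on the data, such that
\begin{equation}\label{weak}
\int_{B_1}H^\varepsilon dx\le\gamma\,h(m)^\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
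We claim that $Z:=\{w<4m\}$ has measure at least $\gamma^{-1}$. If $m=k$, then $Z=B_1$.
Otherwise $m=\inf_{B_{1/2}}U$. The cone $\psi:=4m\zeta$ lies below $U$ near $\partial B_1$ and
is at least $2m$ on $B_{1/2}$, so $\sup(\psi-U)\ge m$. By \eqref{freeze} and \cond1,
Lemma \ref{lem:cone} applies with $L=4m$ and $\Theta=\gamma$. Since $\{U<\psi\}\subset Z$, it
gives $m\le\gamma m|Z|^{1/n}$, which is the claim.

Now Lemma \ref{lem:poincare}, followed by \eqref{reverse} with $N=1$ and
$\sigma=\varepsilon$, yields
$$
\int_{B_1}H^\varepsilon dx\le\gamma\,h(4m)^\varepsilon+\gamma\int_{B_1}\zeta|\nabla H^\varepsilon|\,dx
\le\gamma\,h(m)^\varepsilon+\gamma\,\varepsilon\int_{B_1}H^\varepsilon dx.
$$
Here $\gamma$ does not depend on $\varepsilon$, and $H$ is bounded. Choose $\varepsilon$ with
$\gamma\varepsilon\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $\rho<R$ and $\omega(\rho):=\osc_{B_\rho}u$. We show that, for some $C_1\in(0,\frac14]$
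depending only on the data,
\begin{equation}\label{decay}
\omega(\rho/2)\le\big(1-C_1\lambda(\rho)\big)\,\omega(\rho)+\rho.
\end{equation}
We may assume $\omega(\rho)>0$. One of the non-negative super-solutions $u-\inf_{B_\rho}u$
and $\sup_{B_\rho}u-u$ is at least $\omega(\rho)/2$ on half of $B_{\rho/2}$. Call it $v$, and take
$$
\ell:=\frac{\lambda(\rho)\,\omega(\rho)}{2(M+1)}\le\min\{\lambda(\rho),\,\omega(\rho)/2\}.
$$
Then $w=k$ on half of $B_{1/2}$. So \eqref{weak} gives $h(k)\le\gamma h(m)$, whence
$k\le\gamma m$ and $\ell\le\gamma I$. This proves \eqref{decay}, because
$\omega(\rho/2)\le\omega(\rho)-\inf_{B_{\rho/2}}v=\omega(\rho)-I+\rho$.

Put $\widetilde\omega(\rho):=\omega(\rho)+4\rho$. Since $C_1\lambda\le\frac14$ and $\lambda$ is
non-decreasing, \eqref{decay} implies
$$
\widetilde\omega(\rho/2)\le\big(1-C_1\lambda(\rho)\big)\,\widetilde\omega(\rho)
\le\widetilde\omega(\rho)\exp\bigg(-C_1\int_{\rho/2}^\rho\lambda(t)\,\frac{dt}{t}\bigg).
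$$
Applying this $j$ times, where $r\le2^{-j}\rho<2r$, we obtain \eqref{oscest}. \qed


\section{Measure and capacity of level sets. Proof of Theorem \ref{th4}}\label{Sec3}

We keep the notation of Section \ref{Sec2.2}.

\subsection{Bound for the measure}

One application of Sobolev's inequality raises the exponent in \eqref{weak} above $1$. Let
$$
n':=\frac n{n-1},\qquad\sigma:=1-\frac1{2n},\qquad\kappa:=\sigma n'>1,
$$
and define $\vartheta$ by $\sigma=\vartheta\kappa+(1-\vartheta)\varepsilon$. Then
$0<\vartheta<1/n'$. Take $N:=1/(1-\vartheta n')$, so that $N-1=\vartheta n'N$, and put
$X:=\int_{B_1}(\zeta^NH^\sigma)^{n'}dx<\infty$. Using in turn Sobolev's inequality,
\eqref{reverse}, H\"older's inequality and \eqref{weak}, we find
$$
X^{1/n'}\le\gamma\int_{B_1}|\nabla(\zeta^NH^\sigma)|\,dx\le\gamma\int_{B_1}\zeta^{N-1}H^\sigma dx
\le\gamma X^\vartheta\bigg(\int_{B_1}H^\varepsilon dx\bigg)^{1-\vartheta}
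\le\gamma X^\vartheta h(m)^{\varepsilon(1-\vartheta)}.
$$
As $\varepsilon(1-\vartheta)=\kappa(1/n'-\vartheta)$, this says that $X\le\gamma h(m)^\kappa$. On
$B_{1/2}$ we have $\zeta\ge\frac12$ and $w\ge U_k$, so
\begin{equation}\label{high}
\int_{B_{1/2}}h(U_k)^\kappa dx\le\gamma\,h(m)^\kappa.
\end{equation}
Hence $|\{U\ge k\}\cap B_{1/2}|\le\gamma\,(h(m)/h(k))^\kappa\le\gamma\,(m/k)^{p-1}$. Since
$m/k\le I/\ell$, this is \eqref{meas}.

\subsection{Bound for the capacity}

Put $\delta:=(\kappa-1)(p-1)/(q-1)$ and, for $m\le t\le k$,
$$
\tau(t):=\min\{k,\ t\,(t/m)^\delta\},\qquad\phi(t):=\int_t^k\frac{ds}{\tau(s)}.
$$
Then $t\le\tau(t)\le k$, and $\phi\le1+1/\delta$ because $1/\tau(s)\le1/k+m^\delta s^{-1-\delta}$.
Condition \cond1 for $h$ gives
$h(\tau(t))\le h(t)\,(t/m)^{\delta(q-1)}\le h(t)^\kappa h(m)^{1-\kappa}$. Since $m\le U_k\le k$ on
$B_{1/2}$, it follows from \eqref{freeze} and \eqref{high} that
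\begin{equation}\label{tau}
\int_{B_{1/2}}g(x,\tau(U_k))\,dx\le\gamma\,h(m).
\end{equation}

Fix $\eta\in C_0^\infty(B_{1/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_{1/4}$ and $|\nabla\eta|\le8$.
Lemma \ref{lem:energy} applies to $U$ with
$$
\varphi=\eta^q\phi(U_k),\qquad a=\frac{\eta^q\,\chi_{\{U<k\}}}{\tau(U_k)},\qquad
L=\frac{\gamma\,\tau(U_k)}{\eta},
$$
all three being set to zero where $\eta=0$. By \cond1, $aG(x,L)\le\gamma\,g(x,\tau(U_k))$.
Using $U_k\le\tau(U_k)\le k$ and \eqref{tau}, we therefore get
$$
\frac1k\int_{B_{1/2}}\Big(\eta^q\,G(x,|\nabla U_k|)+G(x,U_k)\Big)dx\le\gamma\,h(m).
$$
The function $\Psi:=\eta^qU_k/k\in W_0(B_1)$ equals $1$ on the rescaled set $E$, and
$k|\nabla\Psi|\le\eta^q|\nabla U_k|+\gamma U_k$. As $\ell/\rho\le k$, the last estimate and \cond1 give
$$
\int_{B_1}g\Big(x,\frac\ell\rho\,|\nabla\Psi|\Big)|\nabla\Psi|\,dx
\le\frac1k\int_{B_{1/2}}G(x,k|\nabla\Psi|)\,dx\le\gamma\,h(m)\le\gamma\,g(0,I/\rho).
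$$
Returning to the original variable multiplies the left-hand side by $\rho^{n-1}$ and turns
it into the integral that defines $C(E,B_\rho;\ell)$. This proves \eqref{cap}. \qed


\section{The Wiener-type test and Harnack's inequality.
Proof of Theorems \ref{th2} and \ref{th3}}\label{Sec4}

\subsection{Boundary continuity, proof of Theorem \ref{th2}}

By symmetry it is enough to rule out that $f(x_0)<l<\limsup_{\Omega\ni x\to x_0}u(x)$ for
some $l$. Suppose there is such an $l$. Choose $r_0<R$ with $f\le l$ on $\Omega\cap B_{r_0}$, and
let $z:=(u-l)_+$ in $\Omega$ and $z:=0$ outside $\Omega$.

We first check the standard fact that $z$ is a sub-solution in $B_\rho$ for each $\rho<r_0$.
A non-negative function in $W^{1,1}(\Omega)$ that is dominated by a multiple of
$(u-f)_+\in W_0^{1,1}(\Omega)$ belongs to $W_0^{1,1}(\Omega)$. This applies to the product of $z$
with a cut-off function supported in $B_{r_0}$. Hence $z\in W(B_\rho)$, and $z=0$ on
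$B_\rho\setminus\Omega$ in the sense of $W^{1,1}$. It also applies to $\varphi\min\{1,jz\}$, where
$j\ge1$ and $0\le\varphi\in W_0(B_\rho)$ is bounded. Testing \eqref{eq} with this function gives
$$
\int_\Omega\min\{1,jz\}\,\A(x,\nabla u)\nabla\varphi\,dx
=-j\int_{\{0<z<1/j\}}\varphi\,\A(x,\nabla u)\nabla u\,dx\le0.
$$
Letting $j\to\infty$ and using $\A(x,0)=0$, we get $\int_{B_\rho}\A(x,\nabla z)\nabla\varphi\,dx\le0$.
The case of unbounded $\varphi$ follows by truncation.

Let $S(r):=\sup_{B_r}z$. By the choice of $l$, there is $\alpha\in(0,1]$ such that $S(r)\ge\alpha$
for all $r>0$. For $8r<r_0$ the function $v:=S(8r)-z$ is a non-negative super-solution in
$B_{8r}$, and $v\ge\alpha\ge\alpha\lambda(r)$ on $E_r:=B_r\setminus\Omega$. By \cond1 and \eqref{cap},
$$
C(E_r,B_{8r};\lambda(r))\le\alpha^{1-q}\,C(E_r,B_{8r};\alpha\lambda(r))
\le\gamma\,\alpha^{1-q}\,r^{n-1}g\Big(x_0,\ \frac{S(8r)-S(4r)}{8r}+1\Big).
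$$
By \cond1 again, the integrand in \eqref{wiener} is at most $1+(S(8r)-S(4r))/r$ times a
constant independent of $r$. But for $0<r_1<r_2<r_0/8$,
$$
\int_{r_1}^{r_2}\frac{S(8r)-S(4r)}{r}\,dr
=\int_{4r_2}^{8r_2}S(r)\,\frac{dr}r-\int_{4r_1}^{8r_1}S(r)\,\frac{dr}r\le S(r_0)\ln2.
$$
So the integral in \eqref{wiener} converges, a contradiction. \qed

\subsection{Harnack's inequality, proof of Theorem \ref{th3}}

Now $\gamma$ may also depend on $C(M)$. Put $J:=(\inf_{B_\rho}u+\rho)/\lambda(\rho)$. Estimate
\eqref{meas} in $B_{4\rho}$, with $\ell=\lambda(\rho)\,t/(M+1)\le\min\{t,\lambda(4\rho)\}$, gives
\begin{equation}\label{tail}
|\{u\ge t\}\cap B_{2\rho}|\le\gamma\,\rho^n\,(J/t)^{p-1},\qquad0<t\le M.
\end{equation}

Let $b:=\frac{nq}{p(p-1)}$ and $T(s):=\sup_{B_{(2-s)\rho}}u$ for $0<s\le1$. Choose $s$ at which
$s^bT(s)$ is at least half of its supremum over $(0,1]$, and write $T:=T(s)$. Then
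\begin{equation}\label{choice}
\sup_{B_\rho}u=T(1)\le2s^bT,\qquad T(s/2)\le2^{b+1}T.
\end{equation}
If $T<2\rho$, the first of these inequalities already gives \eqref{harnack}. So let
$2\rho\le T\le M$, and consider the truncated cone
$$
\psi(x):=\frac T2+L\,\big(|x-x_0|-(2-s)\rho\big)_+,\qquad L:=\frac{2^{b+3}\,T}{s\rho},
$$
in the ball $B:=B_{(2-s/2)\rho}$. We have $\sup_B(u-\psi)\ge T/2$. By \eqref{choice}, $u\le\psi$ in
the part of $B$ where $|x-x_0|\ge(2-3s/4)\rho$. Condition \cond3 with $r=2\rho$, $t=T$ and
condition \cond1 show that
$$
g(x,L)\le\gamma\,s^{p-q}\,\theta(\rho)\,g(y,L),\qquad x,y\in B.
$$
Apply Lemma \ref{lem:cone} to $-u$ and $-\psi$, and then \eqref{tail} with $t=T/2$:
$$
\frac T2\le\gamma\,\theta(\rho)^{\frac1p}\,s^{-\frac qp}\,\frac T\rho\,
\big|\{u>T/2\}\cap B_{2\rho}\big|^{\frac1n}
\le\gamma\,\theta(\rho)^{\frac1p}\,s^{-\frac qp}\,T\,\Big(\frac JT\Big)^{\frac{p-1}n}.
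$$
By the definition of $b$, this means that $s^bT\le\gamma\,\theta(\rho)^{\frac n{p(p-1)}}J$. Together
with \eqref{choice} it proves \eqref{harnack}. \qed


\end{document}
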